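\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wgen}{\omega^{\mathrm{gen}}}
\newcommand{\wproj}{\omega^{\mathrm{proj}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmR}{Theorem (Realization)}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{que}{Question}

\title{Parameter spaces of sweepouts and the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$-widths of a Riemannian manifold cannot in general be computed with sweepouts parametrized by $\RP^p$ when $p\geq 3$, nor with any fixed finite list of parameter spaces when $p\geq4$. We also prescribe finitely many gaps of the volume spectrum, and realize every strictly concave increasing finite sequence as its initial segment. The examples exist in each conformal class on each closed manifold of dimension at least three.
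\end{abstract}

\maketitle

\section{Introduction}

This article concerns two basic problems about the volume spectrum $\{\omega_p\}$: which parameter spaces are needed to compute it, and which values it can take. In each conformal class on a closed manifold of dimension $n\geq3$, we construct:
\begin{enumerate}
\item[(i)] metrics for which the min-max values of the area defined by the Krasnoselskii genus, by cohomology, and by projective spaces are all different;
\item[(ii)] metrics for which almost optimal $p$-sweepouts need parameter spaces with as large a second Betti number as we wish; and
\item[(iii)] metrics for which finitely many gaps $\omega_{p+1}-\omega_p$ take any prescribed positive values.
\end{enumerate}
All three follow from one construction, which allows us to choose the equivariant topology of the sublevel sets of the area functional.\bigskip

Let $(M^n,g)$ be a closed connected Riemannian manifold. We denote by $\cC$ the space of sets of finite perimeter in $M$, modulo null sets and with the $L^1$ topology, and by $P_g(E)$ the perimeter of $E\in\cC$. The map $E\mapsto M\setminus E$ is a free involution of $\cC$. Its quotient is the space $\cZ$ of mod $2$ boundaries of dimension $n-1$, which is weakly homotopy equivalent to $\RP^\infty$ \cite[Section 5]{MNindex}.

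A \emph{free complex} is a finite simplicial complex $K$ with a free simplicial involution $y\mapsto-y$. We write $\lambda_K\in H^1(K/\Z_2;\Z_2)$ for the class of the double cover $K\to K/\Z_2$. A continuous map that commutes with the involutions is called \emph{odd}. A \emph{family over $K$} is an odd map $E\colon K\to\cC$ with no concentration of mass, and its \emph{size} is $\sup_{y\in K}P_g(E(y))$. There are three classical ways of requiring that a family be essentially $p$-dimensional, and they lead to the numbers
\begin{align*}
\wgen_p(g)&=\inf\{\text{sizes of families over complexes $K$ with no odd map to $S^{p-1}$}\},\\
\omega_p(g)&=\inf\{\text{sizes of families over complexes $K$ with $\lambda_K^p\neq0$}\},\\
\wproj_p(g)&=\inf\{\text{sizes of families over $S^p$}\}.
\end{align*}
Spheres always carry the antipodal involution. Clearly $\wgen_p\leq\omega_p\leq\wproj_p$. The first condition says that $K$ has Krasnoselskii genus at least $p+1$. The second says that the quotient map $X=K/\Z_2\to\cZ$ is a \emph{$p$-sweepout}, so $\omega_p$ is the usual $p$-width. The third number is obtained by using only the $p$-sweepouts with parameter space $X=\RP^p$.\medskip

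Nonlinear spectra of this kind were introduced by Gromov \cite{Gromov}, and the sequence $\{\omega_p\}$ was studied by Guth \cite{Guth} and by Marques and Neves \cite{MNRicci}. It satisfies the Weyl law of Liokumovich-Marques-Neves \cite{LMN}, and it is the main tool in Song's proof \cite{Song} of Yau's conjecture on the existence of infinitely many minimal hypersurfaces. For the Rayleigh quotient of the Laplacian, the three min-max schemes give the same eigenvalues. All three are also in use for the $p$-Laplacian, see \cite{DR,Perera} and the discussion in \cite{Bobkov}. Conner and Floyd \cite{CF} studied the underlying indices for abstract involutions, where they are known to differ (see also \cite[Section 5.3]{Matousek}). To our knowledge, it was not known whether they can give different values for the area.

The known results pointed towards equality. Chodosh and Mantoulidis \cite{CM} computed all the widths of the round $2$-sphere, and Sun \cite{Sun} recently computed those of flat $2$-tori. In both cases there are optimal sweepouts formed by the zero sets of a linear space of functions, so that $\omega_p=\wproj_p$ for all $p$. On a general manifold, Talipov \cite{Talipov} disproved the asymptotic optimality conjecture of Marques and Neves for the sweepouts given by Laplace eigenfunctions, but showed that a less rigid notion of nodal sweepout does recover the volume spectrum. Regarding parameter spaces, Xu \cite{Xu} refined the $p$-width by restricting their dimension, and Li \cite[Corollary 3.1]{Li} proved that subcomplexes of the cube $[0,1]^{2p+1}$ always suffice.\medskip

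Our first theorem shows that, unlike its dimension, the topology of the parameter space cannot be fixed in advance.

\begin{thmA}
Let $(M^n,g_0)$ be a closed connected Riemannian manifold with $n\geq3$.
\begin{enumerate}
\item[(i)] For every $k\geq3$ there is a smooth metric $g$ conformal to $g_0$ such that
\[\wgen_p(g)<\omega_p(g)<\wproj_p(g)\qquad\text{for all }\ 3\leq p\leq k.\]
\item[(ii)] For every $p\geq4$ and $N\geq1$ there are a smooth metric $g$ conformal to $g_0$ and $\delta>0$ such that each $p$-sweepout $X\to\cZ$ of size at most $\omega_p(g)+\delta$ satisfies $\dim H^2(X;\Z_2)\geq N$.
\end{enumerate}
\end{thmA}

The three widths are continuous under uniform convergence of metrics. Hence the inequalities in (i) hold on an open set of metrics, and no genericity assumption can rule them out. For these metrics, no sweepout by the zero sets of a $(p+1)$-dimensional space of functions comes close to being optimal.\medskip

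We next consider the inverse problem. Colin de Verdi\`ere \cite{CdV} proved that, in dimension at least three, any finite part of the Laplace spectrum can be prescribed. For the volume spectrum, the work we are aware of deals with uniqueness rather than existence. Ambrozio-Marques-Neves \cite{AMN} showed that the round $\RP^2$ is determined by its widths, and Martins \cite{Martins} characterized it among surfaces by the equality of the first four. A literal analogue of Colin de Verdi\`ere's theorem is impossible, because adding pairs of slices of a $1$-sweepout gives the well-known inequality $\omega_2\leq2\omega_1$. We will prove:

\begin{thmB}
Let $(M^n,g_0)$ be a closed connected Riemannian manifold with $n\geq3$.
\begin{enumerate}
\item[(i)] Given $\ell_1>\dots>\ell_k>0$, there is a smooth metric $g$ conformal to $g_0$ such that $\omega_p(g)=\ell_1+\dots+\ell_p$ for $1\leq p\leq k$.
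\item[(ii)] Given $b_1<\dots<b_k$, for every sufficiently large $C$ there is a smooth metric $g$ conformal to $g_0$ such that $\omega_p(g)=C+b_p$ for $1\leq p\leq k$.
\end{enumerate}
\end{thmB}

For a fixed metric, $\omega_p$ grows like $p^{1/n}$. Theorem B shows that there is no uniform version of this growth relative to the first width:

\begin{coro}
For every $k$, the infimum of $\omega_k/\omega_1$ over any conformal class on $M^n$, $n\geq3$, is equal to $1$.
\end{coro}

The main step towards Theorem A is the following result. For a compact space $Y$ with a free involution, let $\Sigma Y$ be its suspension, obtained from $Y\times[-1,1]$ by collapsing each end to a pole, with the involution $[y,s]\mapsto[-y,-s]$. Thus $\Sigma S^{d-1}=S^d$, and we set $\Sigma\emptyset=S^0$.

\begin{thmR}
Let $(M^n,g_0)$ be as above and let $0<\e<1$. Let $Y_1\to Y_2\to\dots\to Y_l$ be odd maps between nonempty free complexes. Then there are a smooth metric $g$ conformal to $g_0$ and a constant $C$ such that, for $1\leq j\leq l$:
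\begin{enumerate}
\item[(i)] there is a family over $\Sigma Y_j$ of size at most $C+j+\e$;
\item[(ii)] if there is a family over $K$ of size at most $C+j+1-\e$, then there is an odd map $K\to\Sigma Y_j$.
\end{enumerate}
\end{thmR}

Let us outline the argument. We concentrate the conformal factor near a large weighted complete graph, whose vertices are divided into $m$ groups. Up to a small error, the least perimeter of a set is then a quadratic function of the fractions of the groups that it contains. This reduces min-max theory for the area to min-max theory for a quadratic form with nonnegative coefficients on the cube $[-1,1]^m$. Linear images of cubes approximate all small smooth symmetric perturbations of a ball, and this gives enough freedom to prescribe the sublevel sets. The sign condition on the coefficients costs one suspension.

Metrics modelled on graphs were used in \cite{CdV} for the Laplacian, and by Papasoglu and Swenson \cite{PS} to produce $3$-spheres that are hard to bisect. Connections between zonotopes and nonlinear eigenvalue problems on graphs appear in the work of Zhang \cite{Zhang}. Our families use polynomials in a Morse function, as in \cite{Guth,MNRicci}.

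\begin{rmk}
Theorem A has a counterpart for phase transitions. Let $\mathbf L_\e(K)$ be the min-max value of the Allen-Cahn energy with parameter $\e$ over all odd maps $K\to W^{1,2}(M)\setminus\{0\}$. Dey \cite[Theorem 1.2]{Dey} proved that, up to a universal factor, $\mathbf L_\e(K)$ converges as $\e\to0$ to the Almgren-Pitts width of the homotopy class determined by $K$. The infimum of these widths over all $K$ with $\lambda_K^p\neq0$ is $\omega_p$, see \cite[Section 2.2]{CM}. So, for $g$ and $p$ as in Theorem A (i), there is such a $K$ with $\mathbf L_\e(K)<\mathbf L_\e(S^p)$ for all small $\e$.
\end{rmk}

We close the introduction with what remains open. The three widths agree for $p=1$: a free complex with no odd map to $S^0$ contains a path from a point to its antipode, and hence receives an odd map from $S^1$. Our results do not decide the following.

\begin{que}\leavevmode
\begin{enumerate}
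\item[(i)] Is $\wgen_2=\omega_2=\wproj_2$ for every closed Riemannian manifold?
\item[(ii)] Which finite sequences, besides those in Theorem B, are initial segments of a volume spectrum?
\end{enumerate}
\end{que}

\section{Quadratic models for the area and graph-like metrics}\label{models}

In this section we prove the Realization Theorem. Throughout the rest of the paper, $(M^n,g_0)$ is closed and connected, and $n\geq3$.

\subsection{Families of sets}

A map $y\mapsto E(y)\in\cC$ has \emph{no concentration of mass} if the perimeter of $E(y)$ inside a ball of radius $r$ tends to zero with $r$, uniformly in $y$ and in the center. This condition does not depend on the metric, and it is preserved under precomposition. It will play no role in our lower bounds. We write $\partial^*E$ for the reduced boundary of $E$. For a smooth function $w>0$ we have
\begin{equation}\label{conformal}
P_g(E)=\int_{\partial^*E}w\,d\cH^{n-1}_{g_0}\qquad\text{if }\ g=w^{2/(n-1)}g_0.
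\end{equation}

We will use three standard facts, see \cite[Chapters 2 and 5]{Matousek}. A free complex of dimension at most $k$ has an odd map to $S^k$. A $(p-1)$-connected space with an involution receives an odd map from $S^p$. An odd map $S^d\to S^d$ has odd degree. Note also that an odd map $K\to K'$ pulls $\lambda_{K'}$ back to $\lambda_K$, and induces an odd map $\Sigma K\to\Sigma K'$.

\subsection{Construction of the metrics}

For a symmetric $m\times m$ matrix $A$ with nonnegative entries, we set $|A|=\sum_{i,j}A_{ij}$ and
\[Q_A(x)=\sum_{i,j=1}^mA_{ij}(1-x_ix_j),\qquad x\in[-1,1]^m.\]
Observe that $0\leq Q_A\leq2|A|$. The cube carries the involution $x\mapsto-x$, and $S^k\times[-1,1]^m$ carries the involution $(a,x)\mapsto(-a,-x)$.

\begin{prop}\label{quadratic}
Let $\mathcal A$ be a compact set of symmetric $m\times m$ matrices with nonnegative entries, let $k\geq1$ and let $\e>0$. There exist smooth metrics $g_A$ conformal to $g_0$, depending continuously on $A\in\mathcal A$, an odd map $\xi\colon\cC\to[-1,1]^m$, and a family $E$ over $S^k\times[-1,1]^m$, such that for all $A\in\mathcal A$:
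\begin{enumerate}
\item[(i)] $P_{g_A}(F)\geq Q_A(\xi(F))-\e$ for every $F\in\cC$;
\item[(ii)] $P_{g_A}(E(a,x))\leq Q_A(x)+\e$ for every $(a,x)\in S^k\times[-1,1]^m$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$ and an integer $N\geq(k+1)/\eta$. We will prove (i) and (ii) with errors bounded by $c(k)(1+|A|)\eta$, which suffices.

After multiplying $g_0$ by a large constant, normal coordinates $z=(z_1,\dots,z_n)$ identify a subset of $M$ with the Euclidean ball $B_3$, in such a way that $\cH^{n-1}_{g_0}$ and the Euclidean measure $\cH^{n-1}$ differ there by a factor of at most $1+\eta$. Fix a Morse function $f$ on $M$ with $f=z_1$ on $B_2$.\medskip

\noindent\emph{Step 1: the graph.} Let $V=\{1,\dots,m\}\times\{1,\dots,N\}$. An \emph{edge} is an unordered pair $e=\{u,v\}$ of distinct elements of $V$. If $u=(i,l)$ and $v=(j,l')$, we set $c_e=4A_{ij}/N^2$. For $\sigma\in[-1,1]^V$, define $\bar\sigma\in[-1,1]^m$ by $\bar\sigma_i=\frac1N\sum_l\sigma_{(i,l)}$. When $Q_A(\bar\sigma)$ is expanded as a sum over ordered pairs $(u,v)$, the terms with $u=v$ contribute between $0$ and $|A|/N$. Therefore
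\begin{equation}\label{cut}
Q_A(\bar\sigma)-\eta|A|\leq\sum_{e=\{u,v\}}c_e\,\frac{1-\sigma_u\sigma_v}2\leq Q_A(\bar\sigma).
\end{equation}

Choose distinct points $o_v$, $v\in V$, on the curve $(t,t^2,t^3,0,\dots,0)$, $0<t<1/10$. Any four of them are affinely independent, so two different segments $[o_u,o_v]$ can only meet at a common endpoint. This is the only place where we use $n\geq3$. Each segment makes an angle smaller than $\pi/4$ with the $z_1$-axis.

For small $r>0$ and $e=\{u,v\}$, let $U_e\subset B_2$ be the open $r$-neighborhood of $[o_u,o_v]$, and let $\Pi_e$ be the hyperplane that bisects this segment orthogonally. It divides $U_e$ into two open convex sets $U_{uv}\ni o_u$ and $U_{vu}\ni o_v$. Put
\[\Omega_u=\bigcup_{v\neq u}U_{uv}\quad(u\in V),\qquad\Omega_0=M\setminus\bigcup_{u\in V}\Omega_u.\]
The set $\Omega_u$ lies within distance $r$ of the union of the closed half-segments starting at $o_u$. Half-segments starting at different points are disjoint, unless they are the two halves of one segment, and $U_{uv}\cap U_{vu}=\emptyset$. Hence the sets $\Omega_u$ are pairwise disjoint when $r$ is small.\medskip

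\noindent\emph{Step 2: the weights.} Let $\mu_v$ be a probability measure with a smooth density compactly supported in $B_r(o_v)$. For $e=\{u,v\}$, define $w_e\geq0$ by requiring that
\begin{equation}\label{weight}
\int\zeta\,w_e\,dz=\iint\int_0^1\zeta\big((1-t)y+ty'\big)\,|y-y'|\,dt\,d\mu_u(y)\,d\mu_v(y')
\end{equation}
for all continuous $\zeta$. Using $z=(1-t)y+ty'$ as a variable in place of $y$ when $t\leq1/2$, and in place of $y'$ when $t\geq1/2$, we see that $w_e$ is a smooth function. It has compact support in $U_e$.

Taking $\zeta=|\nabla\varphi|$ in \eqref{weight} gives $\iint|\varphi(y)-\varphi(y')|\,d\mu_ud\mu_v\leq\int|\nabla\varphi|w_e\,dz$ for smooth $\varphi$. We apply this to mollifications of the indicator function of $F\in\cC$ and pass to the limit. With $\sigma_v(F)=2\mu_v(F)-1$, the result is
\begin{equation}\label{edge}
\int_{\partial^*F}w_e\,d\cH^{n-1}\geq\mu_u(F)(1-\mu_v(F))+\mu_v(F)(1-\mu_u(F))=\frac{1-\sigma_u(F)\sigma_v(F)}2.
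\end{equation}

A segment that makes an angle $\vartheta<\pi/2$ with the normal of a slab of thickness $\tau$ meets the slab in length at most $\tau/\cos\vartheta$. Apply \eqref{weight} to the indicator function of a slab, divide by $\tau$, and let $\tau\to0$. For $r$ small enough, which we now fix, we obtain
\begin{equation}\label{sections}
\int_{\Pi_e}w_e\,d\cH^{n-1}\leq1+\eta,\qquad\int_{\{z_1=t\}}w_e\,d\cH^{n-1}\leq2\quad\text{for all }t.
\end{equation}

For a constant $\delta>0$ to be chosen in Step 3, we define
\[g_A=\Big(\delta+\sum_ec_ew_e\Big)^{2/(n-1)}g_0,\qquad\xi(F)=\overline{\sigma(F)}.\]
The map $\xi$ is odd. By \eqref{conformal}, \eqref{edge} and \eqref{cut},
\[P_{g_A}(F)\geq(1+\eta)^{-1}\big(Q_A(\xi(F))-\eta|A|\big)\geq Q_A(\xi(F))-3\eta|A|.\]
This proves (i).\medskip

\noindent\emph{Step 3: the family.} For $a=(a_0,\dots,a_k)\in S^k$, consider the nonconstant polynomial $\pi_a(t)=\sum_{j=0}^ka_jt^{j+1}$. As $q$ runs through the interval $\pi_a([0,1])$, the measure of $\{t\in[0,1]\mid\pi_a(t)>q\}$ decreases continuously and strictly from $1$ to $0$. For $s\in[-1,1]$, let $q(a,s)$ be the point of that interval at which the measure equals $(1+s)/2$. The function $q$ is bounded and has closed graph, because the level sets of $\pi_a$ are finite. Thus it is continuous. Moreover, $q(-a,-s)=-q(a,s)$.

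By compactness of $S^k$ and, again, finiteness of the level sets, there is $\kappa>0$ such that
\begin{equation}\label{kappa}
\big|\{t\in[0,1]\mid|\pi_a(t)-q|\leq\kappa\}\big|\leq\eta\qquad\text{for all }a\in S^k,\ q\in\R.
\end{equation}
Let $\Lambda=\max_{a\in S^k}\max_M|\pi_a\circ f|$. For $v=(i,l)\in V$ put $D_v(a,x)=\pi_a(l/N)-q(a,x_i)$, and put $D_0=0$. We define
\[E(a,x)=\bigcup_{v\in V\cup\{0\}}\Big\{z\in\Omega_v\ \Big|\ \pi_a(f(z))+\frac\Lambda\kappa D_v(a,x)>0\Big\}.\]
Each level set of $\pi_a\circ f$ is a union of at most $k+1$ level sets of $f$, so it has zero volume. It follows that $E$ is continuous in $L^1$, and that $E(-a,-x)=M\setminus E(a,x)$ up to a null set.

The boundary of $E(a,x)$ is contained in the union of the fixed hypersurfaces $\partial U_{uv}$ and of at most $(k+1)(mN+1)$ level sets of $f$. In a suitable finite atlas, the level sets of a Morse function are pieces of hyperplanes or quadrics, so their area in a ball of radius $\rho$ is $O(\rho^{n-1})$, uniformly in the level and the center. Hence $E$ has no concentration of mass, and $L=\sup P_{g_0}(E(a,x))$ is finite. We set $\delta=\eta/(1+L)$.\medskip

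\noindent\emph{Step 4: the upper bound.} Fix $(a,x)$ and write $E=E(a,x)$. Call $v\in V$ \emph{active} if $|D_v|\leq\kappa$. Let $\sigma_v=1$ if $D_v>0$, and $\sigma_v=-1$ otherwise. If $v$ is not active, then $E\cap\Omega_v=\Omega_v$ when $\sigma_v=1$, and $E\cap\Omega_v=\emptyset$ when $\sigma_v=-1$.

The preimage of an interval under $\pi_a|_{[0,1]}$ is a union of at most $k+1$ intervals. So the proportion of the points $l/N$ that lie in it differs from its measure by at most $(k+1)/N\leq\eta$. By \eqref{kappa} and the definition of $q$, for each $i$ at most $2\eta N$ of the vertices $(i,l)$ are active, and $|\bar\sigma_i-x_i|\leq2\eta$. Consequently
\begin{equation}\label{few}
\sum_{e\text{ has an active endpoint}}c_e\leq8\eta|A|,\qquad Q_A(\bar\sigma)\leq Q_A(x)+4\eta|A|.
\end{equation}

Let $e=\{u,v\}$. If neither endpoint is active, then $\partial^*E\cap U_e$ is empty when $\sigma_u=\sigma_v$, and is contained in $\Pi_e$ otherwise. By \eqref{sections},
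\[\int_{\partial^*E}w_e\,d\cH^{n-1}\leq(1+\eta)\frac{1-\sigma_u\sigma_v}2.\]
In any case, $\partial^*E\cap U_e$ is contained in the union of $\Pi_e$ and at most $2(k+1)$ hyperplanes $\{z_1=t\}$, so the same integral is at most $4k+6$. Summing over the edges and using \eqref{conformal}, \eqref{cut} and \eqref{few}, we get
\[P_{g_A}(E)\leq\eta+(1+\eta)^2\big(Q_A(x)+4\eta|A|\big)+8(1+\eta)(4k+6)\eta|A|.\]
This proves (ii).
\end{proof}

\subsection{Suspensions as sublevel sets}

We now choose the matrix $A$. Given a linear map $T\colon\R^m\to\R^\nu$ with columns $t_1,\dots,t_m$, let
\[h_T(\theta)=\max_{x\in[-1,1]^m}\langle Tx,\theta\rangle=\sum_{i=1}^m|\langle t_i,\theta\rangle|\]
be the support function of the image of the cube.

\begin{prop}\label{suspension}
Let $\mathcal T$ be a compact set of linear maps $\R^m\to\R^\nu$, let $k\geq1$ and let $\e>0$. For every sufficiently large $C'$ there exist smooth metrics $g_T$ conformal to $g_0$, depending continuously on $T\in\mathcal T$, with the following properties. For $c>0$, write $Z_{T,c}=\{\theta\in S^{\nu-1}\mid h_T(\theta)^2\geq c\}$.
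\begin{enumerate}
\item[(i)] If a free complex $Y$ of dimension less than $k$ has an odd map to $Z_{T,c}$, then there is a family over $\Sigma Y$ of $g_T$-size at most $C'-c+\e$.
\item[(ii)] If there is a family over $K$ of $g_T$-size at most $C'-c-\e$, then there is an odd map $K\to\Sigma Z_{T,c}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be an upper bound for $\sum_i|t_i|$ on $\mathcal T$. For $(x',x'')\in[-1,1]^m\times[-1,1]^m$, set
\[s=\frac1{2m}\sum_{i=1}^m(x_i'+x_i''),\qquad z=T\Big(\frac{x'-x''}2\Big),\]
and let $A=A(T)$ be the matrix of the quadratic form $C's^2+|z|^2$. Its entries are $C'/(4m^2)\pm\langle t_i,t_j\rangle/4$, and they are nonnegative if $C'\geq m^2H^2$. Their sum is the value of the form at $(1,\dots,1)$, which is $C'$. Thus
\[Q_A(x',x'')=C'-C's^2-|z|^2.\]
Assume also that $H^4/C'\leq\e/4$. Let $g_T=g_{A(T)}$, $\xi$ and $E$ be given by Proposition \ref{quadratic} with error $\e/2$.\smallskip

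\noindent(i) Let $\theta\colon Y\to Z_{T,c}$ be odd, and take $\rho>0$ with $2mH\rho\leq\e/4$. Define an odd map $x\colon Y\to[-1,1]^m$ by
\[x_i(y)=\frac{\langle t_i,\theta(y)\rangle}{\max\{|\langle t_i,\theta(y)\rangle|,\rho\}}.\]
Then $H\geq|Tx|\geq\langle Tx,\theta\rangle\geq h_T(\theta)-m\rho$, and hence $|Tx|^2\geq c-\e/4$. With $\mathbf 1=(1,\dots,1)$, the formula
\[\Gamma[y,s]=\big(s\mathbf 1+(1-|s|)x(y),\ s\mathbf 1-(1-|s|)x(y)\big)\]
defines an odd map $\Gamma\colon\Sigma Y\to[-1,1]^{2m}$, and
\[C'-Q_A(\Gamma[y,s])=C's^2+(1-|s|)^2|Tx|^2\geq|Tx|^2-\frac{|Tx|^4}{C'}\geq c-\frac\e2.\]
Since $\dim\Sigma Y\leq k$, there is an odd map $a\colon\Sigma Y\to S^k$. The family $E\circ(a,\Gamma)$ has size at most $C'-c+\e$.\smallskip

\noindent(ii) Composing the family with $\xi$, we regard $s$ and $z$ as odd maps on $K$. They satisfy $C's^2+|z|^2\geq c+\e/2$. Let $s_0=(\e/2C')^{1/2}$. Where $|s|\leq s_0$, we have $|z|^2\geq c>0$. Since $z$ lies in the image of the cube, $h_T(z/|z|)\geq|z|$, and so $z/|z|\in Z_{T,c}$. We map these points of $K$ to $[z/|z|,s/s_0]$, and the remaining points to the pole given by the sign of $s$. This map is continuous and odd.
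\end{proof}

The next lemma says that $h_T^2$ is arbitrary up to an additive constant. It relies on the injectivity of the cosine transform \cite[Section 3.5]{Schneider}: if $\mu$ is an even finite signed measure on $S^{\nu-1}$ and $\int|\langle t,\theta\rangle|\,d\mu(\theta)=0$ for all $t$, then $\mu=0$.

\begin{lem}\label{zonotope}
Let $\varphi$ be an even continuous function on $S^{\nu-1}$ and let $\e>0$. For every sufficiently large $R$ there are $m$ and $T\colon\R^m\to\R^\nu$ such that $|h_T^2-(R-\varphi)|\leq\e$ on $S^{\nu-1}$.
\end{lem}

\begin{proof}
For a continuous function $\psi$ on $S^{\nu-1}$, let $\hat\psi(\theta)=\int|\langle t,\theta\rangle|\psi(t)\,dt$, where the invariant measure $dt$ is normalized so that $\hat1=1$. By Fubini's theorem and the injectivity just stated, an even measure that annihilates all the functions $\hat\psi$ is zero. By the Hahn-Banach theorem, there is $\psi$ with $|\hat\psi-\varphi|\leq\e/3$. For large $R$, the function $\psi_R=\sqrt R-\psi/(2\sqrt R)$ is positive, and
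\[(\hat\psi_R)^2=R-\hat\psi+\frac{\hat\psi^2}{4R}\]
is within $2\e/3$ of $R-\varphi$. Since $\psi_R>0$, the Riemann sums for $\hat\psi_R$ have the form $h_T$. They converge uniformly to $\hat\psi_R$.
\end{proof}

\begin{proof}[Proof of the Realization Theorem]
No simplex of a free complex contains two antipodal vertices. Sending the antipodal pairs of vertices to the pairs $\pm e_i$ of basis vectors, we embed the disjoint union of $Y_1,\dots,Y_l$ as a symmetric subcomplex of the boundary of a cross-polytope, which we identify with $S^{\nu-1}$. Regular neighborhoods in the second barycentric subdivision provide disjoint symmetric open sets $W_j\supset Y_j$ with odd retractions $W_j\to Y_j$. Choose an even continuous function $\varphi$ with
\[\varphi=j\ \text{ on }Y_j,\qquad\varphi\geq j\ \text{ on }W_j,\qquad\varphi=l+1\ \text{ outside }W_1\cup\dots\cup W_l.\]
By Lemma \ref{zonotope}, there are $R>l+2$ and $T$ with $|h_T^2-(R-\varphi)|\leq\e/3$. Apply Proposition \ref{suspension} to $\mathcal T=\{T\}$, with error $\e/3$ and with $k>\max_j\dim Y_j$. Let $g=g_T$ and $C=C'-R$.

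For $c=R-j-\e/3$ we have $Y_j\subset Z_{T,c}$, and this gives (i). For (ii), let $c=R-j-1+2\e/3$, so that $C+j+1-\e=C'-c-\e/3$. We obtain an odd map $K\to\Sigma Z_{T,c}$. Finally,
\[Z_{T,c}\subset\{\varphi<j+1\}\subset W_1\cup\dots\cup W_j,\]
and the last set has an odd map to $Y_j$, given by the retractions followed by the maps $Y_i\to Y_j$, $i\leq j$.
\end{proof}

\section{Equivariant topology and Proof of Theorem A}\label{topology}

To apply the Realization Theorem, we need free complexes whose indices are still different after a suspension. Examples of this type are classical \cite{CF}. We give a direct verification for the ones we use. In this section, cohomology has $\Z_2$ coefficients and homology has integer coefficients.

\subsection{Complexes that separate the three indices}

Let $p\geq3$ and $d=p-1$, and fix a piecewise linear map $\psi\colon S^{d-1}\to S^{d-1}$ of degree $2$. Let $Y_p'$ be obtained from $S^{d-1}$ by attaching two $d$-cells, along $\psi$ and $-\psi$. Let $Y_p''$ be obtained from $Y_p'$ by adding two copies of the mapping cylinder of $\psi$. The source end of the first copy is glued to $S^{d-1}$ by the identity, and that of the second copy by the antipodal map.

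The antipodal map of $S^{d-1}$ extends to a free involution, which exchanges the two cells and the two cylinders. After triangulation, $Y_p'\subset Y_p''$ are free complexes of dimension $p-1$. Both suspensions contain the sphere $S^d=\Sigma S^{d-1}$.

\begin{lem}\label{separate}\leavevmode
\begin{enumerate}
\item[(i)] For $K=\Sigma Y_p'$, there is no odd map $K\to S^{p-1}$, but $\lambda_K^p=0$.
\item[(ii)] For $K=\Sigma Y_p''$, we have $\lambda_K^p\neq0$, but there is no odd map $S^p\to K$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, let $\alpha\in H_d(K)$ be the class of $S^d$. The Gysin sequence
\[H^d(K)\xrightarrow{\ \tr\ }H^d(K/\Z_2)\xrightarrow{\ \smile\lambda_K\ }H^{d+1}(K/\Z_2)\]
is exact and natural. Hence $\lambda_K^p=0$ if and only if $\lambda_K^d$ is in the image of the transfer $\tr$. The same sequence for $S^d$ shows that $\tr\colon H^d(S^d)\to H^d(\RP^d)$ is an isomorphism. Also, $\lambda_K^d$ restricts to the generator of $H^d(\RP^d)$.\smallskip

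\noindent(i) Here $K$ is $S^d$ with two $(d+1)$-cells attached by maps of degree $\pm2$. Thus $2\alpha=0$, and every map $K\to S^d$ has degree zero on $S^d$. Such a map cannot be odd. Since the attaching degrees are even, the generator of $H^d(S^d)$ extends to a class $\gamma\in H^d(K)$. Then $\tr\gamma$ and $\lambda_K^d$ have the same restriction to $\RP^d$. This restriction map is injective, because $K/\Z_2$ is $\RP^d$ with a $(d+1)$-cell attached. So $\lambda_K^d=\tr\gamma$ and $\lambda_K^p=0$.\smallskip

\noindent(ii) Let $\iota$ denote the action of the involution on singular chains and on homology, and let $J=(-1)^{d+1}\iota$, so that $J\alpha=\alpha$. The suspension of the first cylinder has its $d$-th homology generated by a class $\beta$ with $2\beta=\alpha$. For the second cylinder the same holds with $\beta'=J\beta$. By the Mayer-Vietoris sequence, the reduced homology of $K$ vanishes in degrees below $d$, and
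\[H_d(K)=\langle\,\alpha,\beta,\beta'\mid2\alpha=0,\ 2\beta=\alpha=2\beta'\,\rangle.\]
As $\alpha$ is divisible by $2$, the restriction $H^d(K)\to H^d(S^d)$ vanishes. So every transfer restricts to zero on $\RP^d$. Hence $\lambda_K^d$ is not a transfer, and $\lambda_K^p\neq0$.

The presentation also shows that there is a homomorphism $\chi\colon H_d(K)\to\Z/4$ with $\chi(\beta)=1$, $\chi(\beta')=-1$ and $\chi(\alpha)=2$. It satisfies $\chi\circ(1+J)=0$. We claim that every odd map $F\colon S^d\to K$ satisfies
\begin{equation}\label{difference}
F_*[S^d]-\alpha\in(1+J)H_d(K).
\end{equation}
Granting this, $\chi(F_*[S^d])=2$, so $F$ does not extend over a disk. In particular $F$ is not the restriction of a map $S^{d+1}\to K$ to the equator, and (ii) follows.

To prove \eqref{difference}, put $\Theta_j=1+(-1)^j\iota$, and note that $\Theta_{j+1}\Theta_j=0$. The hemispheres of $S^0\subset\dots\subset S^d$ give singular chains $c_0,\dots,c_d$ such that $c_0$ is a point, $\partial c_j=\Theta_jc_{j-1}$, and $\Theta_{d+1}c_d$ is a fundamental cycle of $S^d$. Consider the chains $e_j=F_\#c_j-c_j$ in $K$, which satisfy $\partial e_j=\Theta_je_{j-1}$. Starting with $b_0=0$, we choose chains $b_1,\dots,b_d$ with
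\[\partial b_{j+1}=e_j-\Theta_jb_j,\qquad0\leq j<d.\]
This is possible because $K$ has no reduced homology below degree $d$: the chain $e_0$ is a difference of two points, and for $1\leq j\leq d$ we have inductively
\[\partial(e_j-\Theta_jb_j)=\Theta_j(e_{j-1}-\partial b_j)=\Theta_j\Theta_{j-1}b_{j-1}=0.\]
In particular $\zeta=e_d-\Theta_db_d$ is a cycle, and $\Theta_{d+1}e_d=\Theta_{d+1}\zeta=(1+J)\zeta$. This is \eqref{difference}.
\end{proof}

\subsection{Complexes that force large Betti numbers}

\begin{lem}\label{betti}
Let $p\geq4$ and let $N$ be odd. There is a free complex $Y$ such that $\lambda_{\Sigma Y}^p\neq0$, and such that every free complex $K$ with $\lambda_K^p\neq0$ and with an odd map to $\Sigma Y$ satisfies $\dim H^2(K/\Z_2)\geq N$.
\end{lem}

\begin{proof}
Let $B$ be the connected sum of $N$ copies of $\RP^{p-1}$. The group $H^1(B)$ has a basis $a_1,\dots,a_N$ such that $a_ia_j=0$ for $i\neq j$, and each $a_i^{p-1}$ is the generator $\mu$ of $H^{p-1}(B)$. Let $Y\to B$ be the double cover with class $a=a_1+\dots+a_N$.

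The quotient $\Sigma Y/\Z_2$ is the Thom space of the real line bundle over $B$ with first Stiefel-Whitney class $a$. Let $U$ be its Thom class. The Thom isomorphism $x\mapsto Ux$ satisfies $(Ux)(Uy)=U(axy)$. Since $\Sigma Y$ is connected, $\lambda_{\Sigma Y}$ is nonzero, and hence it equals $U$. Therefore $\lambda_{\Sigma Y}^p=Ua^{p-1}=U\mu\neq0$, because $N$ is odd. Moreover, since $p-3\geq1$,
\[(Ua_i)(Ua_j^{p-3})=U(a\,a_i\,a_j^{p-3})=\delta_{ij}\,\lambda_{\Sigma Y}^p.\]
Let $G\colon K/\Z_2\to\Sigma Y/\Z_2$ be induced by an odd map. Then $G^*(Ua_i)\,G^*(Ua_j^{p-3})=\delta_{ij}\lambda_K^p$. If $\lambda_K^p\neq0$, it follows that the $N$ classes $G^*(Ua_i)\in H^2(K/\Z_2)$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Since $Y_p''$ has dimension $p-1$, it has an odd map to $S^{p-1}\subset Y_{p+1}'$. We may thus apply the Realization Theorem, with $\e=1/4$, to the sequence
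\[Y_3'\to Y_3''\to Y_4'\to Y_4''\to\dots\to Y_k'\to Y_k''.\]
Fix $3\leq p\leq k$, and let $j$ be the position of $Y_p'$ in this sequence. By Lemma \ref{separate}, the families over $\Sigma Y_p'$ and $\Sigma Y_p''$ give
\[\wgen_p(g)\leq C+j+\tfrac14,\qquad\omega_p(g)\leq C+j+\tfrac54.\]
If a family over $K$ has size at most $C+j+\frac34$, then $K$ has an odd map to $\Sigma Y_p'$, and so $\lambda_K^p=0$. If it has size at most $C+j+\frac74$, then $K$ has an odd map to $\Sigma Y_p''$, and so $K$ is not $S^p$. Therefore
\[\omega_p(g)\geq C+j+\tfrac34,\qquad\wproj_p(g)\geq C+j+\tfrac74,\]
and both inequalities in (i) are strict.\smallskip

\noindent(ii) We may assume that $N$ is odd. Apply the Realization Theorem with $l=1$, $\e=1/4$, and the complex $Y_1=Y$ of Lemma \ref{betti}. Then $\omega_p(g)\leq C+\frac54$. A $p$-sweepout $X\to\cZ$ of size at most $\omega_p(g)+\frac12$ lifts to a family over a double cover $K$ of $X$, with $\lambda_K^p\neq0$ and size at most $C+\frac74$. Hence $K$ has an odd map to $\Sigma Y$, and $\dim H^2(X)\geq N$.
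\end{proof}

\section{The inverse problem and Proof of Theorem B}\label{inverse}

The metrics of Section \ref{models} depend continuously on the data. This allows us to pass from approximate to exact values of the widths.

\begin{lem}\label{brouwer}
Let $\mathcal B=\{b\in\R^k\mid\max_p|b_p-b_p^0|\leq\e\}$ and $C\in\R$. Let $g_b$, $b\in\mathcal B$, be a continuous family of metrics with $|\omega_p(g_b)-C-b_p|\leq\e$ for $1\leq p\leq k$. Then there is $b\in\mathcal B$ with $\omega_p(g_b)=C+b_p^0$ for $1\leq p\leq k$.
\end{lem}

\begin{proof}
The map with components $b\mapsto b_p^0+C+b_p-\omega_p(g_b)$ is continuous and sends $\mathcal B$ to itself. By Brouwer's theorem, it has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Let $b_p^0=\ell_1+\dots+\ell_p$. For $b\in\R^k$, let $A(b)$ be the diagonal matrix with entries $A_{pp}=b_p-b_{p-1}$, where $b_0=0$. Take $\e$ so small that these entries are positive and decreasing for all $b$ in the cube $\mathcal B$ of Lemma \ref{brouwer}. Let $g_b=g_{A(b)}$, $\xi$ and $E$ be given by Proposition \ref{quadratic}, with $m=k$. Here
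\[Q_{A(b)}(x)=\sum_{i=1}^kA_{ii}(1-x_i^2).\]

Fix $p\leq k$. The $p$-skeleton of $[-1,1]^k$ is $(p-1)$-connected, so it receives an odd map $x$ from $S^p\subset S^k$. On this skeleton at most $p$ coordinates differ from $\pm1$, and hence $Q_{A(b)}\leq A_{11}+\dots+A_{pp}=b_p$. The family $a\mapsto E(a,x(a))$ shows that $\omega_p(g_b)\leq b_p+\e$.

Conversely, consider a family over a complex $K$ with $\lambda_K^p\neq0$. There is no odd map $K\to S^{p-1}$, so the family contains a set $F$ with $\xi_1(F)=\dots=\xi_p(F)=0$. Then $Q_{A(b)}(\xi(F))\geq b_p$, and hence $\omega_p(g_b)\geq b_p-\e$. We conclude by Lemma \ref{brouwer} with $C=0$.\smallskip

\noindent(ii) Denote the given sequence by $b^0$. Take $\e\in(0,1)$ so small that every $b$ in the cube $\mathcal B$ with center $b^0$ and radius $3\e$ is increasing, and fix $R>b_k^0+4$. For $b\in\mathcal B$, let $S_b$ be the diagonal matrix with entries $\sqrt{R-b_i}$. As in the proof of Lemma \ref{zonotope}, Riemann sums for $\hat1=1$ give maps $T\colon\R^m\to\R^k$ with $h_T$ uniformly as close to $1$ on $S^{k-1}$ as we wish. Since $h_{S_bT}(\theta)=h_T(S_b\theta)$, we can choose $T$ so that the maps $T_b=S_bT$ satisfy
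\begin{equation}\label{ellipsoid}
\Big|h_{T_b}(\theta)^2-R+\sum_{i=1}^kb_i\theta_i^2\Big|\leq\e\qquad\text{for all }\theta\in S^{k-1},\ b\in\mathcal B.
\end{equation}
For every sufficiently large $C$, Proposition \ref{suspension} applies to $\mathcal T=\{T_b\}$ with $C'=C+R$. Let $g_b=g_{T_b}$, and fix $p\leq k$.

For $c=R-b_p-\e$, the set $Z_{T_b,c}$ contains the unit sphere $S^{p-1}$ of the first $p$ coordinates, by \eqref{ellipsoid}. Hence $\omega_p(g_b)\leq C+b_p+2\e$.

For $c=R-b_p+2\e$, we have $\sum_ib_i\theta_i^2<b_p$ on $Z_{T_b,c}$. If $p=1$, this set is therefore empty. If $p\geq2$, the vector $(\theta_1,\dots,\theta_{p-1})$ does not vanish on it, so it has an odd map to $S^{p-2}$. In both cases $\Sigma Z_{T_b,c}$ has an odd map to $S^{p-1}$. Thus $\lambda_K^p=0$ whenever there is a family over $K$ of size at most $C'-c-\e$, and so $\omega_p(g_b)\geq C+b_p-3\e$. Lemma \ref{brouwer}, with $3\e$ in place of $\e$, completes the proof.
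\end{proof}

\begin{proof}[Proof of the Corollary]
We always have $\omega_k\geq\omega_1$. Theorem B (ii) with $b_p=p$ gives metrics with $\omega_k/\omega_1=(C+k)/(C+1)$, and this tends to $1$ as $C\to\infty$.
\end{proof}

\begin{rmk}
By Theorem B (i), every pair with $0<\omega_1<\omega_2<2\omega_1$ occurs in every conformal class. So, in dimension at least three, the inequalities $\omega_1\leq\omega_2\leq2\omega_1$ are both sharp, and they describe the closure of the set of possible pairs $(\omega_1,\omega_2)$.
\end{rmk}

\end{document}
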